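# Geodesic orbit manifolds: short proofs of the theorems of Nikonorov and Gordon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikonorov proved that on a geodesic orbit manifold every Killing field in an abelian ideal of the isometry algebra has constant length. We prove this by a two-line computation at a single point, starting from the definitions. We also give a short geometric proof of its main application, Gordon's theorem that a geodesic orbit manifold of nonpositive Ricci curvature is symmetric.

## 1. Introduction

All manifolds are connected. A Riemannian manifold $M$ is a *geodesic orbit (GO) manifold* if every geodesic is an orbit of a one-parameter group of isometries [KV]. If these one-parameter groups can be chosen in a given group $G$ acting by isometries, we say that $M$ is *GO for $G$*. Then $G$ is transitive, because any two points are joined by a broken geodesic. In particular, $M$ is complete. When $G$ is a Lie group, we regard the elements of its Lie algebra $\mathfrak g$ as Killing fields.

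**Theorem 1** (Nikonorov [N13, Theorem 1 and Remark 1]). *Let $M$ be GO for a Lie group $G$, for example the full isometry group of a GO manifold. If $\mathfrak a$ is an abelian ideal of $\mathfrak g$, then every $X\in\mathfrak a$ has constant length.*

**Theorem 2** (Gordon [G, Theorem 5.1]). *Every GO manifold of nonpositive Ricci curvature is a symmetric space.*

Theorem 1 is the main theorem of [N13], and Theorem 2 is the application given there. Both statements are known. The contribution of this paper is the simpler proofs.

### Previous proofs

The simplest proof of Theorem 1 that I know is the original one, which is repeated in [N19, §3]. It first translates the GO property into a criterion on critical points of length functions. It then shows that $\langle[Y,X],X\rangle_x=0$ for every $Y\in\mathfrak g$. To do so, it splits $Y$ into a part in $\mathfrak a$ and a part orthogonal to $\mathfrak a$ at $x$. The second part is handled by writing $X$ as a geodesic vector plus an isotropy field and using the skew-symmetry of the isotropy action.

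An, Yan, Zhang and Zhang [AYZZ, Lemma 2.3] recently proved a sub-Riemannian extension. They show that $\mathfrak a$ meets the isotropy algebra trivially, extend a covector from $\mathfrak a$ to $\mathfrak g$, and apply the geodesic lemma to a one-parameter family of covectors. They then use $(\operatorname{ad}X)^2=0$ and the positivity of the metric.

Gordon's proof of Theorem 2 was corrected and simplified in [N13], which is still cited as the simpler proof in [BN26, §2]. That proof splits off a Euclidean factor and compares the Ricci curvature of $M$ with that of an orbit of a maximal compactly embedded subgroup. The comparison uses the Ricci formula for homogeneous spaces twice, a skew-symmetry lemma, and a relation between two Killing forms. After Bochner's theorem is applied, a further argument identifies two complements in $\mathfrak g$ and analyses the compact and noncompact ideals. The passage from the universal cover to $M$ is quoted from the literature.

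### What is new

1. **Theorem 1.** We observe that the acceleration $\nabla_XX$ at any point is the value of a Killing field commuting with $X$, which forces it to vanish. We use the same auxiliary field $Z$ as Nikonorov. We need no splitting of $\mathfrak g$, no case distinction, no isotropy algebra and no preliminary lemma.

2. **Theorem 2.** We keep the outline of Gordon and Nikonorov, including the use of the classical theorems of Bochner and Cartan. The curvature computation is replaced by the observation that normal components of Killing fields have constant length along the compact orbit. The concluding Lie-theoretic argument is replaced by one identity. We also prove the passage from the universal cover to $M$ directly.

## 2. Proof of Theorem 1

We use only the identity $[U,V]=\nabla_UV-\nabla_VU$ and the Killing equation
$$
\langle\nabla_vU,w\rangle=-\langle\nabla_wU,v\rangle .\tag{K}
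$$

**Proof.** Fix $x\in M$. The geodesic with initial velocity $X(x)$ is an integral curve of some $Z\in\mathfrak g$. Thus $Z=X$ and $\nabla_ZZ=0$ at $x$. The Killing field $Y=[Z,X]$ lies in $\mathfrak a$, so it commutes with $X$. At $x$ we have
$$
Y=\nabla_ZX-\nabla_XZ=\nabla_XX-\nabla_ZZ=\nabla_XX .\tag{1}
$$
Using in turn (K) for $X$, the relation $[X,Y]=0$, and (K) for $Y$, we get
$$
|\nabla_XX|^2=\langle\nabla_XX,Y\rangle=-\langle\nabla_YX,X\rangle=-\langle\nabla_XY,X\rangle=0 .\tag{2}
$$
By (K), $\operatorname{grad}|X|^2=-2\nabla_XX$. This vanishes at every point, so $|X|$ is constant. ∎

**Remark.** Equation (1) is a form of the usual criterion for geodesic vectors; compare [KV] and [BN26, §2]. For an arbitrary $X\in\mathfrak g$, the same two lines give
$$
|\nabla_XX|^2=-\langle[X,[X,Z]],X\rangle\qquad\text{at }x .
$$
So the proof uses only that $(\operatorname{ad}X)^2=0$ and that each geodesic tangent to $X$ at some point is an integral curve of an element of $\mathfrak g$.

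## 3. Proof of Theorem 2

### 3.1. Standard facts

We quote three classical theorems.

* **Bochner** [B, Theorem 1.84]. On a compact Riemannian manifold with $\operatorname{Ric}\le0$, every Killing field is parallel.
* **de Rham** [B, Chapter 10]. A complete simply connected Riemannian manifold is a Riemannian product $\mathbb R^m\times N$, where $N$ has no nonzero parallel vector field.
* **Cartan** [H, Chapters V and VI]. Let $G$ be a connected semisimple Lie group with trivial centre. Every compact subgroup of $G$ lies in a maximal compact subgroup $K$, and $K$ is connected. With any $G$-invariant metric, $G/K$ is a simply connected symmetric space of nonpositive sectional curvature, possibly a point.

We also use the Cartan–Hadamard theorem and the following two elementary facts.

**(A)** Let $J$ be a Jacobi field of constant length along a geodesic with velocity $u$. Differentiating $|J|^2$ twice gives
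$$
\langle R(J,u)u,J\rangle=|\nabla_uJ|^2 .\tag{3}
$$
A Killing field $X$ is a Jacobi field along every geodesic. If it has constant length, summing (3) over an orthonormal basis gives $\operatorname{Ric}(X,X)=|\nabla X|^2$. Hence *if $\operatorname{Ric}\le0$, every Killing field of constant length is parallel* (see also [BN08]).

**(B)** Let $F\subset M$ be totally geodesic. The splitting of $TM|_F$ into tangential and normal parts is parallel along $F$, and it is preserved by $R(\cdot,u)u$ for $u\in TF$. Hence, if $Y=Y^\top+Y^\perp$ is a Killing field of $M$, then *$Y^\top$ is a Killing field of $F$, and $Y^\perp$ is a Jacobi field along every geodesic of $F$.*

### 3.2. The compact orbit is a point

**Proposition 3.** *Let $M$ be GO for a Lie group $G$ with $[\mathfrak g,\mathfrak g]=\mathfrak g$, and suppose that $\operatorname{Ric}\le0$. If a compact connected subgroup $K\subset G$ contains the stabilizer $G_o$ of a point $o$, then $K=G_o$.*

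**Proof.** We must show that the compact connected orbit $F=K\cdot o$ is a point. For every $x\in F$ we have $G_x\subset K$. An element of $\mathfrak g$ that is tangent to $F$ at $x$ differs from an element of $\mathfrak k$ by a field vanishing at $x$. Therefore:

$(*)$ *If $Y\in\mathfrak g$ is tangent to $F$ at one point, then $Y\in\mathfrak k$, so $Y$ is tangent to $F$ everywhere.*

By $(*)$ and the GO property, a geodesic tangent to $F$ stays in $F$. So $F$ is totally geodesic, as is well known [GN, Lemma 3.3].

*For every $Y\in\mathfrak g$, the length of $Y^\perp$ is constant on $F$.* Indeed, given $x\in F$, choose $Z\in\mathfrak g$ with $Z=Y^\perp$ and $\nabla_ZZ=0$ at $x$. Applying $(*)$ to $Y-Z$, we find that on all of $F$
$$
|Y^\perp|^2=|Z^\perp|^2=|Z|^2-|Z^\top|^2 .
$$
Both terms on the right have zero differential at $x$. For the first this follows from $\operatorname{grad}|Z|^2=-2\nabla_ZZ$, and for the second from $Z^\top(x)=0$. As $x$ was arbitrary, the claim follows.

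Now let $u\in T_xF$. Choose $Y_1,\dots,Y_s\in\mathfrak g$ whose values at $x$ form an orthonormal basis of the normal space. Since $F$ is totally geodesic, the tangential directions contribute $\operatorname{Ric}^F(u,u)$ to $\operatorname{Ric}(u,u)$. By (B) and the claim, formula (3) applies to each $Y_i^\perp$. Hence
$$
0\ \ge\ \operatorname{Ric}(u,u)=\operatorname{Ric}^F(u,u)+\sum_i|\nabla_uY_i^\perp|^2 .\tag{4}
$$

Thus $\operatorname{Ric}^F\le0$. By Bochner's theorem, all the fields $Y^\top$ with $Y\in\mathfrak g$ are parallel along $F$. They span $TF$, so $F$ is flat, and (4) gives $\nabla_uY_i^\perp=0$. By $(*)$, every $Y^\perp$ is a linear combination of the $Y_i^\perp$ with constant coefficients. So $\nabla_uY=0$ for all $Y\in\mathfrak g$.

Finally, for all $Y,W\in\mathfrak g$, equation (K) gives
$$
\langle[Y,W],u\rangle=\langle\nabla_uY,W\rangle-\langle\nabla_uW,Y\rangle=0 .
$$
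Since $[\mathfrak g,\mathfrak g]=\mathfrak g$ and $G$ is transitive, the vectors $[Y,W](x)$ span $T_xM$. Hence $u=0$, and $F$ is a point. ∎

The equality in (4) is a geometric form of Gordon's comparison formula [N13, Proposition 3]. It is also an instance of O'Neill's formula for submersions with totally geodesic fibres [B, Chapter 9]. Neither result was used above.

### 3.3. Conclusion

Let $M$ be a GO manifold with $\operatorname{Ric}\le0$. Write $M=\widetilde M/\Gamma$, where $\widetilde M=\mathbb R^m\times N$ is the de Rham decomposition of the universal cover. Let $L$ be the group of isometries of $\widetilde M$ that commute with $\Gamma$. One-parameter groups of isometries of $M$ lift to $L$, so $\widetilde M$ is GO for $L$. Taking tangential parts of Killing fields along $\{0\}\times N$, as in (B), shows that $N$ is GO for its connected isometry group $G$.

**Step 1: $G$ is semisimple.** An element of an abelian ideal of $\mathfrak g$ has constant length by Theorem 1. It is therefore parallel by (A), and so it is zero.

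**Step 2: $N$ is symmetric and has nonpositive sectional curvature.** The centre $C$ of $G$ is a discrete group of isometries, so it acts properly discontinuously. It acts freely because it commutes with a transitive group. The quotient $N/C$ has $\operatorname{Ric}\le0$ and is GO for $G'=G/C$, a semisimple group with trivial centre.

A point stabilizer in $G'$ is the image of a point stabilizer in $G$, so it is compact. By Cartan's theorem it lies in a connected maximal compact subgroup $K$, and by Proposition 3 it equals $K$. Thus $N/C=G'/K$ is a simply connected symmetric space of nonpositive sectional curvature. In particular, the covering $N\to N/C$ is an isometry.

This proves the theorem when $M$ is simply connected.

**Step 3: $\Gamma$ consists of translations of $\mathbb R^m$.** Let $\delta\in\Gamma$. By Step 2 and the Cartan–Hadamard theorem,
$$
V(p)=\exp_p^{-1}(\delta p)
$$
defines a smooth vector field on $\widetilde M$. It is $L$-invariant, because $L$ commutes with $\delta$.

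Every geodesic $\gamma$ is an orbit of a one-parameter subgroup of $L$, so $|V|$ and $\langle V,\gamma'\rangle$ are constant along $\gamma$. Hence $V$ has constant length and $\langle\nabla_vV,v\rangle=0$ for all $v$. That is, $V$ is a Killing field of constant length (compare [GN, Lemma 3.2]). By (A) it is parallel, so it is a constant field on the factor $\mathbb R^m$. Therefore $\delta$ is a translation of that factor.

It follows that $M=(\mathbb R^m/\Gamma)\times N$. The first factor is symmetric, with symmetries $y\mapsto2a-y$. The second is symmetric by Step 2. This proves Theorem 2. ∎

## References

[AYZZ] H. An, Z. Yan, H. Zhang, S. Zhang, *On the structure of sub-Riemannian geodesic orbit manifolds*, arXiv:2610.11292 (2026).

[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[BN08] V. N. Berestovskii, Yu. G. Nikonorov, *Killing vector fields of constant length on Riemannian manifolds*, Sibirsk. Mat. Zh. 49 (2008), 497–514; arXiv:math/0605371.

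[BN26] V. N. Berestovskii, Yu. G. Nikonorov, *Homogeneous spaces with geodesic orbit Riemannian metrics and with integrable invariant distributions*, arXiv:2601.07277 (2026).

[G] C. S. Gordon, *Homogeneous Riemannian manifolds whose geodesics are orbits*, in: Topics in Geometry, Birkhäuser, 1996, 155–174.

[GN] C. S. Gordon, Yu. G. Nikonorov, *Geodesic orbit Riemannian structures on $\mathbf R^n$*, J. Geom. Phys. 134 (2018); arXiv:1803.01023.

[H] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[KV] O. Kowalski, L. Vanhecke, *Riemannian manifolds with homogeneous geodesics*, Boll. Un. Mat. Ital. B (7) 5 (1991), 189–246.

[N13] Yu. G. Nikonorov, *Geodesic orbit manifolds and Killing fields of constant length*, Hiroshima Math. J. 43 (2013), 129–137; arXiv:1104.2664.

[N19] Yu. G. Nikonorov, *Spectral properties of Killing vector fields of constant length*, J. Geom. Phys. 145 (2019), 103485; arXiv:1902.02500.
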